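\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of the Small Delay and Correlation Time Limit for
Delay Equations with State-Dependent Colored Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hottovy, McDaniel and Wehr, which
identifies the limit of a delay equation driven by Ornstein--Uhlenbeck noises
when the delays and the correlation times are proportional to a parameter
$\epsilon\to0$. The hypotheses and the conclusion are unchanged. After an
explicit corrector is added to the solution, the product rule shows that the
limiting equation holds up to an error of order $\epsilon^{1/4}$. Neither the
Kurtz--Protter theorem nor the Peligrad--Utev inequality is needed. For a
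Lipschitz drift, the argument also gives a rate of convergence.
\end{abstract}

\section{Introduction}\label{sec:intro}

When a system is driven by rapidly fluctuating noise whose strength depends on
the state, even a very short feedback delay can change its effective drift.
This was observed in an electrical circuit in \cite{pesce}, where the ratio of
the delay to the correlation time of the noise selects between the
Stratonovich and It\^o descriptions. A limit theorem for a Taylor
approximation of the underlying stochastic differential delay equation (SDDE)
was proven in \cite{mdvw}. Hottovy, McDaniel and Wehr \cite{hmw} then treated
the SDDE itself and found the stochastic differential equation (SDE) that
governs its limit. The purpose of this article is to prove their theorem more
simply.

The system is
\begin{equation}\label{eq:sdde}
\dot x^\epsilon(t)=f(x^\epsilon(t))+\sigma(\hat x(t))\,y(t),\qquad
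\hat x(t)=\big(x^\epsilon_1(t-\delta_1),\dots,x^\epsilon_m(t-\delta_m)\big),
\end{equation}
for $0\le t\le T$, with $f:\mathbb R^m\to\mathbb R^m$ and
$\sigma:\mathbb R^m\to\mathbb R^{m\times n}$. The components of the noise $y$
are Ornstein--Uhlenbeck (OU) processes,
\begin{equation}\label{eq:ou}
\tau_j\,dy_j=-y_j\,dt+dW_j,\qquad j=1,\dots,n,
\end{equation}
driven by a standard Wiener process $W$ in $\mathbb R^n$. The delays are
$\delta_p=c_p\epsilon$ and the correlation times are $\tau_j=k_j\epsilon$,
with fixed $c_p,k_j>0$. We suppress the dependence of $\hat x$ and $y$ on
$\epsilon$.

On a fixed interval $[t_-,0]$, longer than all the delays, $x^\epsilon$ equals
a given measurable process $x^-$, the past condition. No continuity or moments
are required of $x^-$. Solutions are understood in the usual nonanticipating
sense: they are adapted to a filtration $(\mathcal F_t)$ for which $W$ is a
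Wiener process, and the initial data $x^-$ and $y(0)$ are
$\mathcal F_0$-measurable, hence independent of $W$. Nothing below changes if
the filtration depends on $\epsilon$. As in \cite{kp}, \emph{strong
uniqueness} for an SDE with initial condition $x_0$ means pathwise uniqueness:
on any filtered probability space, two solutions with the same Wiener process
and the same initial value, distributed as $x_0$, agree almost surely.

\begin{theorem}[Hottovy, McDaniel and Wehr \cite{hmw}]\label{thm:main}
Let $f$ be bounded and continuous. Let $\sigma$ be bounded, and let its first
derivatives be bounded and Lipschitz. For each $\epsilon$, let
$(x^\epsilon,y)$ solve \eqref{eq:sdde}--\eqref{eq:ou} with the past condition
$x^-$ and with $y(0)$ having the stationary law of \eqref{eq:ou}. Let $x$
solve
\begin{equation}\label{eq:limit}
dx=\big(f(x)+S(x)\big)\,dt+\sigma(x)\,dW,\qquad x(0)=x_0:=x^-(0),
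\end{equation}
on $[0,T]$, where
\begin{equation}\label{eq:S}
S_i=\sum_{j,p}\alpha_{jp}\,\sigma_{pj}\,\partial_p\sigma_{ij},\qquad
\alpha_{jp}=\tfrac12e^{-\delta_p/\tau_j}=\tfrac12e^{-c_p/k_j}.
\end{equation}
If strong uniqueness holds for \eqref{eq:limit} on $[0,T]$, then for every
$a>0$,
\[
\lim_{\epsilon\to0}P\Big[\sup_{0\le t\le T}|x^\epsilon(t)-x(t)|>a\Big]=0 .
\]
\end{theorem}

The difficulty is to replace the products $\tau_jy_j(t)y_\ell(t-\delta_p)$,
which arise on integrating by parts, with their means. In \cite{hmw}, the only
earlier proof that we know, this is done by combining a maximal inequality of
Peligrad and Utev \cite{pu} with a convergence theorem of Kurtz and Protter
\cite{kp}. We instead write each centered product as
$\dot V+\epsilon^{-1/2}V$ and integrate by parts once more. The process $V$ is
so small that the Cauchy--Schwarz inequality controls the resulting terms.

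Section~\ref{sec:noise} contains the two lemmas that we need about the noise,
and Section~\ref{sec:proof} proves the theorem.
Section~\ref{sec:discussion} compares the argument with earlier work and
derives a rate of convergence. Section~\ref{sec:conclusion} concludes.

\section{Colored noise process}\label{sec:noise}

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, and
$\|Z\|_2=(E|Z|^2)^{1/2}$. Constants $C$ are deterministic and do not depend on
$\epsilon$ or on the time variables. Set $t_0=2\max_p\delta_p$, and take
$\epsilon\le1$ so small that $t_0<T$. We often use Doob's inequality and the
It\^o isometry in the form
\begin{equation}\label{eq:doob}
E\sup_{t\le T}\Big|\int_0^tg\,dW\Big|\le2\Big(E\int_0^T|g|^2\,ds\Big)^{1/2}.
\end{equation}
The stationary solution of \eqref{eq:ou} is a centered Gaussian process with
\begin{equation}\label{eq:cov}
E[y_j(s)y_\ell(r)]=\frac{\mathbf 1_{j=\ell}}{2\tau_j}\,e^{-|s-r|/\tau_j}.
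\end{equation}
In particular, $\|y(t)\|_2\le C\epsilon^{-1/2}$.

\begin{lemma}\label{lem:y}
For each $j$, $E\sup_{t\le T}|\tau_jy_j(t)|\le C\epsilon^{1/4}$.
\end{lemma}

\begin{proof}
The process $v=\tau_jy_j$ satisfies $dv=-\tau_j^{-1}v\,dt+dW_j$, and $v(t)$ is
centered Gaussian with variance $\tau_j/2$. Dropping the negative term in
It\^o's formula gives
\[
v(t)^4\le v(0)^4+6\int_0^tv^2\,ds+4\int_0^tv^3\,dW_j .
\]
By \eqref{eq:doob},
$E\sup_{t\le T}v(t)^4\le C(\epsilon^2+\epsilon+\epsilon^{3/2})\le C\epsilon$.
Now apply Jensen's inequality.
\end{proof}

For $t_0\le t\le T$, define
\begin{align}
Q_{j\ell p}(t)&=\tau_j\,y_j(t)\,y_\ell(t-\delta_p)
   -\alpha_{jp}\mathbf 1_{j=\ell},\label{eq:Q}\\
V_{j\ell p}(t)&=\int_{t_0}^te^{-(t-s)/\sqrt\epsilon}\,Q_{j\ell p}(s)\,ds .
   \label{eq:V}
\end{align}
By \eqref{eq:cov}, $Q_{j\ell p}(t)$ has mean zero.

\begin{lemma}\label{lem:V}
Each $V=V_{j\ell p}$ satisfies
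\[
\sup_{t_0\le t\le T}\|V(t)\|_2\le C\epsilon^{3/4},\qquad
E\sup_{t_0\le t\le T}|V(t)|\le C\epsilon^{1/4}.
\]
\end{lemma}

\begin{proof}
For centered jointly Gaussian variables, Wick's formula reads
\[
\operatorname{Cov}(Z_1Z_2,Z_3Z_4)=E[Z_1Z_3]\,E[Z_2Z_4]+E[Z_1Z_4]\,E[Z_2Z_3].
\]
With $Q=Q_{j\ell p}$ and $u=s-r$, this and \eqref{eq:cov} give
\[
E[Q(s)Q(r)]=\frac{k_j}{4k_\ell}\,e^{-|u|/\tau_j-|u|/\tau_\ell}
+\frac{\mathbf 1_{j=\ell}}4\,e^{-(|u+\delta_p|+|u-\delta_p|)/\tau_j}
\le Ce^{-|u|/\tau_j}.
\]
Write $V(t)^2$ as a double integral and bound one of the two exponential
weights by $1$. This yields the first estimate:
\[
E\,V(t)^2\le C\int_{t_0}^te^{-(t-s)/\sqrt\epsilon}
\int_{\mathbb R}e^{-|s-r|/\tau_j}\,dr\,ds\le C\epsilon^{3/2}.
\]
For the second, the Cauchy--Schwarz inequality in \eqref{eq:V} gives
\[
\sup_{t_0\le t\le T}V(t)^2\le\frac{\sqrt\epsilon}{2}\int_{t_0}^TQ(s)^2\,ds,
\]
and the right-hand side has expectation at most $C\sqrt\epsilon$.
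\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In Section~\ref{sec:stability} we show that, under strong uniqueness,
processes that nearly solve an SDE are close to its solution. In
Section~\ref{sec:derive} we compute the amount by which $x^\epsilon$ fails to
solve \eqref{eq:limit}, and in Section~\ref{sec:verify} we bound it.

\subsection{Convergence of approximate solutions of SDEs}\label{sec:stability}

The next lemma is a form of a known principle (compare \cite{gk,kn,kp}). We
prove it in full.

\begin{lemma}\label{lem:stability}
Let $b$ and $\sigma$ be bounded and continuous. Let $x$ solve
$dx=b(x)\,dt+\sigma(x)\,dW$, $x(0)=x_0$, on $[0,T]$, and assume strong
uniqueness. Let $x^\epsilon$ be continuous adapted processes with
$x^\epsilon(0)=x_0$, and put
\begin{equation}\label{eq:U}
U^\epsilon(t)=x^\epsilon(t)-x_0-\int_0^tb(x^\epsilon)\,ds
-\int_0^t\sigma(x^\epsilon)\,dW .
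\end{equation}
If $E\sup_{t\le T}|U^\epsilon(t)|\to0$, then
$\sup_{t\le T}|x^\epsilon(t)-x(t)|\to0$ in probability.
\end{lemma}

\begin{proof}
The processes $Z^\epsilon=x^\epsilon-U^\epsilon$ start at $x_0$. Since $b$ and
$\sigma$ are bounded, the Burkholder--Davis--Gundy inequality gives
$E|Z^\epsilon(t)-Z^\epsilon(s)|^4\le C|t-s|^2$, so their laws are tight by
Kolmogorov's criterion. Also $U^\epsilon\to0$ uniformly in probability. Hence
every sequence $\epsilon\to0$ has a subsequence along which $(x^\epsilon,x,W)$
converges in law in $C([0,T],\mathbb R^{2m+n})$, say to $(X,X',B)$. Here
$X(0)=X'(0)$ is distributed as $x_0$. Independence is preserved under limits
in law, so for $s<t$ the increment $B(t)-B(s)$ is independent of the path of
$(X,X',B)$ up to time $s$. Thus $B$ is a Wiener process for the filtration
generated by this triple.

We claim that $X$ solves the SDE driven by $B$. For $h>0$ let
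$s_h=h\lfloor s/h\rfloor$, and for continuous paths $u,w$ define
\begin{align*}
\Phi_h(u,w)&=1\wedge\sup_{t\le T}\Big|u(t)-u(0)-\int_0^tb(u(s))\,ds
   -\int_0^t\sigma(u(s_h))\,dw(s)\Big|,\\
\Psi_h(u)&=\int_0^T|\sigma(u(s))-\sigma(u(s_h))|^2\,ds .
\end{align*}
The integral against $w$ is a finite sum, so both functionals are bounded and
continuous in the uniform norm. By \eqref{eq:U} and \eqref{eq:doob},
\[
E\,\Phi_h(x^\epsilon,W)\le E\sup_{t\le T}|U^\epsilon(t)|
+2\big(E\,\Psi_h(x^\epsilon)\big)^{1/2}.
\]
In the limit, $E\,\Phi_h(X,B)\le2(E\,\Psi_h(X))^{1/2}$. Applying
\eqref{eq:doob} again, now with $B$,
\[
E\Big[1\wedge\sup_{t\le T}\Big|X(t)-X(0)-\int_0^tb(X)\,ds
-\int_0^t\sigma(X)\,dB\Big|\Big]\le4\big(E\,\Psi_h(X)\big)^{1/2}.
\]
The right-hand side tends to zero with $h$ by bounded convergence, which
proves the claim.

The same argument, with $x$ in place of $x^\epsilon$ and $0$ in place of
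$U^\epsilon$, shows that $X'$ also solves the SDE driven by $B$. Strong
uniqueness gives $X=X'$. Therefore
$E[1\wedge\sup_{t\le T}|x^\epsilon(t)-x(t)|]\to0$ along the subsequence. Since
the original sequence was arbitrary, the lemma follows.
\end{proof}

\subsection{Derivation of the limiting equation}\label{sec:derive}

Let $x^\epsilon$ be as in Theorem~\ref{thm:main}, and define $U^\epsilon$ by
\eqref{eq:U} with the bounded continuous drift $b=f+S$. By
Lemma~\ref{lem:stability}, it suffices to prove that
\begin{equation}\label{eq:goal}
E\sup_{t\le T}|U^\epsilon(t)|\le C\epsilon^{1/4}.
\end{equation}
The only a priori bound we need is immediate from \eqref{eq:sdde}:
\begin{equation}\label{eq:speed}
|\dot x^\epsilon(t)|\le C\big(1+|y(t)|\big)\quad\text{for a.e. }t\in[0,T].
\end{equation}
In particular, $x^\epsilon$ has Lipschitz paths on $[0,T]$.

Let $\sigma_j$ denote the $j$th column of $\sigma$. We work on
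$t_0\le t\le T$, where all the time arguments below are nonnegative. The chain
rule and \eqref{eq:sdde} give
\[
\frac{d}{dt}\sigma_j(\hat x(t))
=F_j(t)+\sum_{\ell,p}A_{j\ell p}(t)\,y_\ell(t-\delta_p),
\]
where
\begin{align*}
F_j(t)&=\sum_pf_p(x^\epsilon(t-\delta_p))\,\partial_p\sigma_j(\hat x(t)),\\
A_{j\ell p}(t)&=\sigma_{p\ell}(\hat x(t-\delta_p))\,
   \partial_p\sigma_j(\hat x(t)).
\end{align*}
Both processes are bounded by $C$. Moreover, $A_{j\ell p}(t)$ is a fixed
Lipschitz function of the values $x_q^\epsilon(t-\delta_q)$ and
$x_q^\epsilon(t-\delta_p-\delta_q)$, $1\le q\le m$. By \eqref{eq:speed} it has
Lipschitz paths, and for a.e.\ $t$,
\begin{equation}\label{eq:Adot}
|\dot A_{j\ell p}(t)|\le
C\sum_q\big(1+|y(t-\delta_q)|+|y(t-\delta_p-\delta_q)|\big).
\end{equation}

Define the corrector
\[
K=\sum_j\tau_jy_j\,\sigma_j(\hat x)-\sum_{j,\ell,p}A_{j\ell p}V_{j\ell p}.
\]
We differentiate it by the product rule. There is no It\^o correction, because
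$\sigma_j(\hat x)$ and $A_{j\ell p}$ have Lipschitz paths. Using
\eqref{eq:ou}, \eqref{eq:Q} and $\dot V=Q-\epsilon^{-1/2}V$, we find
\begin{align*}
d\big(\tau_jy_j\,\sigma_j(\hat x)\big)
&=\sigma_j(\hat x)\,(dW_j-y_j\,dt)+\tau_jy_jF_j\,dt\\
&\qquad+\sum_p\alpha_{jp}A_{jjp}\,dt
   +\sum_{\ell,p}A_{j\ell p}Q_{j\ell p}\,dt,\\
d\big(A_{j\ell p}V_{j\ell p}\big)
&=A_{j\ell p}Q_{j\ell p}\,dt
   -\big(\epsilon^{-1/2}A_{j\ell p}-\dot A_{j\ell p}\big)V_{j\ell p}\,dt .
\end{align*}
In $d(x^\epsilon+K)$ the terms $\sigma_j(\hat x)y_j\,dt$ cancel, and so do the
terms $A_{j\ell p}Q_{j\ell p}\,dt$. Subtracting
$(f+S)(x^\epsilon)\,dt+\sigma(x^\epsilon)\,dW$ leaves
\begin{equation}\label{eq:key}
d(U^\epsilon+K)=\big(\sigma(\hat x)-\sigma(x^\epsilon)\big)\,dW
+(R_1+R_2)\,dt
\end{equation}
on $[t_0,T]$, where
\begin{align*}
R_1&=\sum_{j,p}\alpha_{jp}A_{jjp}-S(x^\epsilon)
=\sum_{j,p}\alpha_{jp}
  \big(A_{jjp}-\sigma_{pj}(x^\epsilon)\,\partial_p\sigma_j(x^\epsilon)\big),\\
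R_2&=\sum_j\tau_jy_jF_j
+\sum_{j,\ell,p}\big(\epsilon^{-1/2}A_{j\ell p}-\dot A_{j\ell p}\big)
  V_{j\ell p}.
\end{align*}

\subsection{Verifying the condition of Lemma~\ref{lem:stability}}
\label{sec:verify}

There are four contributions to $U^\epsilon$.

\medskip\noindent\emph{The initial interval.}
By \eqref{eq:U}, \eqref{eq:speed} and \eqref{eq:doob}, and since
$t_0\le C\epsilon$,
\[
E\sup_{t\le t_0}|U^\epsilon(t)|\le C\big(t_0\,\epsilon^{-1/2}+t_0^{1/2}\big)
\le C\epsilon^{1/2}.
\]

\noindent\emph{The corrector.}
Since $\sigma$ and $A_{j\ell p}$ are bounded, Lemmas~\ref{lem:y}
and~\ref{lem:V} give
\[
E\sup_{t_0\le t\le T}|K(t)|\le C\epsilon^{1/4}.
\]

\noindent\emph{The delays.}
Integrating \eqref{eq:speed} gives
$\|x^\epsilon(t)-x^\epsilon(s)\|_2\le C\epsilon^{-1/2}|t-s|$ on $[0,T]$. So
for $t\ge t_0$, both $\hat x(t)$ and $\hat x(t-\delta_p)$ are within
$C\epsilon^{1/2}$ of $x^\epsilon(t)$ in the norm $\|\cdot\|_2$. As $\sigma$
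and its first derivatives are bounded and Lipschitz, this and \eqref{eq:doob}
yield
\[
E\sup_{t_0\le t\le T}
\Big|\int_{t_0}^t\big(\sigma(\hat x)-\sigma(x^\epsilon)\big)\,dW\Big|
+E\int_{t_0}^T|R_1|\,dt\le C\epsilon^{1/2}.
\]

\noindent\emph{The remainder $R_2$.}
We have $E|\tau_jy_jF_j|\le C\epsilon^{1/2}$. By \eqref{eq:Adot}, the factor
multiplying $V_{j\ell p}$ has norm at most $C\epsilon^{-1/2}$ in
$L^2(dt\otimes dP)$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:V}
give
\[
E\int_{t_0}^T|R_2|\,dt\le C\epsilon^{1/2}+C\epsilon^{-1/2}\epsilon^{3/4}
\le C\epsilon^{1/4}.
\]

Integrating \eqref{eq:key} from $t_0$ to $t$ and using these four bounds gives
\eqref{eq:goal}. This proves Theorem~\ref{thm:main}.\qed

\section{Discussion}\label{sec:discussion}

We have kept three things from \cite{hmw}: the plan of reducing the theorem to
a stability statement for SDEs, the integration by parts encoded in the first
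sum of $K$, and the use of Wick's formula for the covariance of $Q$. The main
simplification comes from the second sum of $K$.

In \cite{hmw}, the $mn^2$ integrals $\int Q_{j\ell p}\,ds$ become additional
driving processes. Their uniform convergence to zero is proven through Riemann
sums and the Peligrad--Utev inequality, and the Kurtz--Protter theorem then
removes them from the equation. Here they cancel in \eqref{eq:key}, so only
stability under a small additive error is needed. Two auxiliary estimates also
become shorter. It\^o's formula replaces the factorization method in the bound
on $\sup_t|\tau_jy_j(t)|$, and the trivial bound \eqref{eq:speed} replaces a
separate lemma on the increments of $x^\epsilon$.

The damping in \eqref{eq:V} is what makes the second integration by parts
work. The undamped integral of $Q$ has size $\epsilon^{1/2}$ and $\dot A$ has
size $\epsilon^{-1/2}$, so their product is not small. Damping on a time scale
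$h$ reduces the size of $V$ to $(\epsilon h)^{1/2}$, at the price of the new
term $h^{-1}AV$. The total error $h^{1/2}+(\epsilon/h)^{1/2}$ is smallest at
$h=\epsilon^{1/2}$.

The general ideas behind these steps are well established. Adding a small
corrector to cancel fast terms is the perturbed test function method
\cite{kushner}, and $V$ is a pathwise analogue of the resolvent correctors of
Kipnis and Varadhan \cite{kv}. The compactness argument for a pair of
solutions in Lemma~\ref{lem:stability} follows Kaneko and Nakao \cite{kn} and
Gy\"ongy and Krylov \cite{gk}. In related problems without delay, terms
quadratic in fast variables have been averaged by repeated use of It\^o's
formula \cite{ps}, by Gaussian moment bounds for integrals of products of OU
processes \cite{bhp}, and by freezing the slow variable on short intervals
\cite{cfx}.

Because \eqref{eq:goal} is quantitative, a Lipschitz drift makes
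Lemma~\ref{lem:stability} unnecessary and gives a rate. We do not claim that
the exponent is optimal.

\begin{corollary}
If, in Theorem~\ref{thm:main}, $f$ is also Lipschitz, then
\[
E\sup_{t\le T}|x^\epsilon(t)-x(t)|\le C\epsilon^{1/4}.
\]
\end{corollary}

\begin{proof}
Both $b=f+S$ and $\sigma$ are bounded and Lipschitz, and
\[
x^\epsilon(t)-x(t)=U^\epsilon(t)+\int_0^t\big(b(x^\epsilon)-b(x)\big)\,ds
+\int_0^t\big(\sigma(x^\epsilon)-\sigma(x)\big)\,dW .
\]
Thus $D(t)=\sup_{s\le t}|x^\epsilon(s)-x(s)|$ is integrable. By
\eqref{eq:goal}, the Burkholder--Davis--Gundy inequality with exponent one,
and Young's inequality,
\begin{align*}
E\,D(t)&\le C\epsilon^{1/4}+C\int_0^tE\,D(s)\,ds
+C\,E\Big[\Big(D(t)\int_0^tD(s)\,ds\Big)^{1/2}\Big]\\
&\le C\epsilon^{1/4}+C\int_0^tE\,D(s)\,ds+\tfrac12E\,D(t).
\end{align*}
Gronwall's lemma completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

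The limit theorem of \cite{hmw} follows, under its original hypotheses, from
two elementary lemmas on the noise, the identity \eqref{eq:key}, and a
standard compactness argument. The solution of the delay equation satisfies
the limiting SDE up to an error of order $\epsilon^{1/4}$. When $f$ is
Lipschitz, the same bound holds for the distance between the two solutions.

\begin{thebibliography}{99}

\bibitem{bhp}
D.~Bl\"omker, M.~Hairer, and G.~A. Pavliotis.
\newblock Multiscale analysis for stochastic partial differential equations
with quadratic nonlinearities.
\newblock {\em Nonlinearity}, 20:1721--1744, 2007.

\bibitem{cfx}
S.~Cerrai, F.~Flandoli, and M.~Xie.
\newblock The inertial It\^o drift and its applications to particle collision.
\newblock arXiv:2605.13518, 2026.

\bibitem{gk}
I.~Gy\"ongy and N.~Krylov.
\newblock Existence of strong solutions for It\^o's stochastic equations via
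approximations.
\newblock {\em Probab. Theory Related Fields}, 105:143--158, 1996.

\bibitem{hmw}
S.~Hottovy, A.~McDaniel, and J.~Wehr.
\newblock A small delay and correlation time limit of stochastic differential
delay equations with state-dependent colored noise.
\newblock {\em J. Stat. Phys.}, 175:19--46, 2019. arXiv:1510.05065.

\bibitem{kn}
H.~Kaneko and S.~Nakao.
\newblock A note on approximation for stochastic differential equations.
\newblock {\em S\'eminaire de Probabilit\'es}, 22:155--162, 1988.

\bibitem{kv}
C.~Kipnis and S.~R.~S. Varadhan.
\newblock Central limit theorem for additive functionals of reversible Markov
processes and applications to simple exclusions.
\newblock {\em Commun. Math. Phys.}, 104:1--19, 1986.

\bibitem{kp}
T.~G. Kurtz and P.~Protter.
\newblock Weak limit theorems for stochastic integrals and stochastic
differential equations.
\newblock {\em Ann. Probab.}, 19(3):1035--1070, 1991.

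\bibitem{kushner}
H.~J. Kushner.
\newblock {\em Approximation and Weak Convergence Methods for Random
Processes, with Applications to Stochastic Systems Theory}.
\newblock MIT Press, Cambridge, MA, 1984.

\bibitem{mdvw}
A.~McDaniel, \"O.~Duman, G.~Volpe, and J.~Wehr.
\newblock An SDE approximation for stochastic differential delay equations
with state-dependent colored noise.
\newblock {\em Markov Process. Related Fields}, 22(3):595--628, 2016.

\bibitem{ps}
G.~A. Pavliotis and A.~M. Stuart.
\newblock Analysis of white noise limits for stochastic systems with two fast
relaxation times.
\newblock {\em Multiscale Model. Simul.}, 4(1):1--35, 2005.

\bibitem{pu}
M.~Peligrad and S.~Utev.
\newblock A new maximal inequality and invariance principle for stationary
sequences.
\newblock {\em Ann. Probab.}, 33(2):798--815, 2005.

\bibitem{pesce}
G.~Pesce, A.~McDaniel, S.~Hottovy, J.~Wehr, and G.~Volpe.
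\newblock Stratonovich-to-It\^o transition in noisy systems with
multiplicative feedback.
\newblock {\em Nat. Commun.}, 4:2733, 2013.

\end{thebibliography}

\end{document}
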